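\documentclass[11pt,twoside,a4paper]{report}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{\textbf{Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\binf}{\mathbf{b_\infty}}
\newcommand{\lie}{\mathbf{Lie}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\act}{\vartriangleleft}
\newcommand{\loz}{\mathbin{\lozenge}}

\begin{document}

\title{Operads associated to cointeracting bialgebras}
\author{Claude}
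\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foissy attached pairs of cointeracting bialgebras to any operad with finite-dimensional components which receives a morphism from the operad $\binf$, and observed that most known pairs are of this form. We extend his construction to duals of cooperads, with constants and infinite-dimensional components allowed, and we prove its converse: for any number of colors, we determine exactly which pairs are given by the extended construction, and which ones by the original construction.

In particular, every connected double bialgebra over a field of characteristic zero comes from an operad, and the morphism from $\binf$ can always be chosen to factor through the Lie operad. We deduce that every connected double bialgebra is a union of finitely generated ones, and that every commutative pair $(A,B)$ with $A$ connected is a subquotient of an operadic pair.
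\end{abstract}

\tableofcontents

\chapter*{Introduction}

Two bialgebras $A$ and $B$ cointeract when $A$ is a bialgebra in the category of $B$-comodules. This structure was found on rooted trees, where it relates the composition and the substitution of B-series \cite{CEFM}. It has since appeared on graphs \cite{FChrom}, on noncrossing partitions \cite{EFKP}, and in the renormalization of stochastic PDEs \cite{BHZ}. Very often $A$ and $B$ are the same algebra, the coaction being the coproduct of $B$; one then speaks of a double bialgebra \cite{F22}.

The main theorem of \cite{F17} (theorem 46 and its dual, corollary 51) gives an operadic source of such pairs. Let $\bfP$ be an operad with $\bfP(0)=(0)$ and finite-dimensional components, let $\theta:\binf\longrightarrow\bfP$ be an operad morphism, and let $V$ be a space of colors, of finite dimension $N$. Then $\theta$ makes the completed free $\bfP$-algebra on $V$ a group, on which the endomorphisms of this algebra act, and the coordinate bialgebras $A^*_\bfP(V)$ and $D^*_\bfP(V)$ cointeract. Several known pairs are recovered in \cite{F17}, by finding a suitable operad for each of them.\\

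We show that this theorem can be turned into an equivalence. Let $\rho$ be the coaction of a pair $(A,B)$. We say that characters $\chi_1,\ldots,\chi_N$ of $A$ form a \emph{basis} if the product of the maps $(\chi_i\otimes Id)\circ\rho$ is a bijection from $A^{\otimes N}$ to $B$. The pairs with a basis of one character are exactly the double bialgebras. Our results are the following.
\begin{enumerate}
\item The pair $(A^*_\bfP(V),D^*_\bfP(V))$ exists for any \emph{compact} operad $\bfP$, that is, for the dual of any cooperad. The components may be infinite-dimensional and $\bfP(0)$ may be nonzero (theorem \ref{theoconstruction}).
\item For an arbitrary pair $(A,B)$, the following conditions are equivalent (theorem \ref{theomain}):
\begin{itemize}
\item it is isomorphic to $(A^*_\bfP(V),D^*_\bfP(V))$ for some compact operad $\bfP$ and some $\theta$;
\item the same holds with $\theta$ factoring through the operad $\lie$;
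\item it has a basis of $N$ characters, and $A$ is connected;
\item it has a basis of $N$ characters, and $A$ is commutative with no nontrivial idempotent.
\end{itemize}
Hence \emph{every connected double bialgebra comes from an operad}. No grading, finiteness or combinatorial structure is assumed.
\item The pairs given by the original theorem of \cite{F17} are exactly those which also satisfy a finiteness condition on $\rho$ (definition \ref{defibasis}). It holds for the chromatic double bialgebra of graphs and fails for quasisymmetric functions.
\item The pair determines $\bfP(n)$ for $n\leq N$. If $N\geq 3$, the morphisms $\theta$ are in bijection with the coproducts which cointeract with $D^*_\bfP(V)$. Both bounds are sharp (propositions \ref{propoperad} and \ref{proptheta}).
\item Every connected double bialgebra is a directed union of finitely generated ones (corollary \ref{corunion}). Every commutative pair with $A$ connected, with or without a basis, is a subquotient of an operadic pair (corollary \ref{corsubquotient}).
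\end{enumerate}

The operad is made of multilinear operations on the Lie algebra of $A$ which commute with the action of $B$. The operad of all such operations is in general too large: it can have infinite-dimensional components even when the pair satisfies the finiteness condition of point 3. The main step is to find a suboperad which still gives back $(A,B)$ and which is locally finite (theorem \ref{theofinite}). In the presence of constants, this rests on a nilpotence property which we show to be automatic.\\

We know of no earlier converse to the theorem of \cite{F17}. The closest works, and the ideas we borrow, are these:
\begin{itemize}
\item Further constructions of pairs start from operads \cite{EFKP,Kock,Rahm}, from twisted bialgebras \cite{F23,F26a}, or from polyhedra \cite{FM}. They go from a given structure to a pair, whereas we go in the other direction.
\item The general theory of double bialgebras is due to Foissy. From \cite{F22} we take the automatic commutativity and the compatibility of the logarithm with the action, which we extend to $N$ colors, and the quasishuffle double bialgebras. The non-connected case and the link with near-rings are studied in \cite{F26b,F26c}.
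\item Group laws over an operad, and the passage between polynomial and multilinear operations, go back to Lazard's analyzers \cite{Lazard} and to Fresse \cite{Fresse}. For a single coproduct, Loday and Ronco \cite{LR} recover a pre-Lie algebra from a right-sided Hopf algebra.
\item Recovering an algebraic structure from the maps which commute with its right multiplications is the classical Cayley--Yoneda argument. Building a coalgebra from matrix coefficients is standard in Tannaka duality.
\end{itemize}

The first chapter fixes the vocabulary on pairs and compares the two hypotheses on $A$. The second one extends the construction of \cite{F17}. The converse is proved in the third chapter. The fourth one contains the examples, the sharpness statements and the applications, and the last one collects the results.

\chapter*{Notations}

\begin{itemize}
\item We work over a field $\K$ of characteristic zero. The letter $R$ always stands for an arbitrary commutative, unitary $\K$-algebra.
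\item $T(W)$ and $S(W)$ are the tensor and symmetric algebras of a vector space $W$.
\item $N\geq 1$ is an integer, and $V=V_N$ is a vector space with basis $(x_1,\ldots,x_N)$.
\item For $\alpha\in\N^N$, we put $|\alpha|=\alpha_1+\ldots+\alpha_N$ and $\sym_\alpha=\sym_{\alpha_1}\times\ldots\times\sym_{\alpha_N}\subseteq\sym_{|\alpha|}$. If $c=(c_1,\ldots,c_N)$, then $c^\alpha$ is the list in which each $c_i$ is repeated $\alpha_i$ times. For any $\sym_n$-module $X$, the maps $q\mapsto q\otimes x^\alpha$ give an isomorphism:
\begin{align}\label{EQschur}
\bigoplus_{|\alpha|=n}X^{\sym_\alpha}\approx X\otimes_{\sym_n}V^{\otimes n}.
\end{align}
\item A bialgebra $A$ is connected if $\K1$ is its only simple subcoalgebra. The kernel of the counit $\varepsilon$ is $A_+$, and convolution products are denoted by $*$.
\item Operads are symmetric and unitary, with unit $I$; see \cite{LV}.
\end{itemize}

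\chapter{Reminders on cointeracting bialgebras}

\section{Polynomial maps}

For a vector space $W$, we put $W^R=Hom_\K(W,R)$. This is also the set of algebra morphisms from $S(W)$ to $R$, and the value of $a\in W^R$ on $f\in S(W)$ is written $f(a)$. Spaces of linear maps are given the topology of pointwise convergence, the target being discrete.

A \emph{polynomial map} is a family of maps $u:W_1^R\times\ldots\times W_n^R\longrightarrow W^R$, natural in $R$. By Yoneda's lemma, it amounts to a linear map $u^\vee:W\longrightarrow S(W_1\oplus\ldots\oplus W_n)$. We shall freely use the following facts.
\begin{itemize}
\item A polynomial map is continuous. As $\K$ is infinite, it is determined by its values for $R=\K$.
\item It is multilinear if, and only if, $u^\vee$ takes its values in $W_1\otimes\ldots\otimes W_n$.
\item It is the sum of its multihomogeneous components. A map of multidegree $\alpha$ can be written $c\mapsto q(c^\alpha)$ for a unique $\sym_\alpha$-invariant multilinear map $q$, its polarization. Components and polarizations are obtained by replacing the arguments by linear combinations with indeterminate coefficients, and extracting the coefficient of a monomial.
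\end{itemize}

\section{Pairs and their bases}

\begin{defi}
A \emph{pair of cointeracting bialgebras}, or simply a \emph{pair}, consists of two bialgebras $(A,\Delta)$ and $(B,\delta)$ and of a right coaction $\rho:A\longrightarrow A\otimes B$ which is an algebra morphism, such that:
\begin{align*}
(\Delta\otimes Id)\circ\rho&=m_{1,3,24}\circ(\rho\otimes\rho)\circ\Delta,&(\varepsilon\otimes Id)\circ\rho&=\varepsilon(-)1_B.
\end{align*}
Here $m_{1,3,24}(a\otimes b\otimes a'\otimes b')=a\otimes a'\otimes bb'$. An isomorphism of pairs is made of two bialgebra isomorphisms which intertwine the coactions. A \emph{double bialgebra} is a pair with $A=B$ as algebras and $\rho=\delta$. It is connected if $(A,\Delta)$ is.
\end{defi}

Suppose that $A$ and $B$ are commutative. By Yoneda's lemma, a structure of pair is then the same thing as monoid structures on $G(R)=Alg(A,R)$ and $M(R)=Alg(B,R)$, together with a right action $\act$ of $M(R)$ on $G(R)$ by monoid endomorphisms, all natural in $R$.

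For any pair and any $\lambda\in A^*$, we put $\iota_\lambda=(\lambda\otimes Id)\circ\rho:A\longrightarrow B$. This is an algebra morphism if $\lambda$ is a character. The axioms give:
\begin{align}\label{EQiota}
\iota_{\lambda*\mu}&=\iota_\lambda*\iota_\mu,&\iota_\varepsilon&=\varepsilon(-)1_B.
\end{align}

\begin{defi}\label{defibasis}
Let $(A,B)$ be a pair.
\begin{enumerate}
\item A family $(\chi_1,\ldots,\chi_N)$ of characters of $A$ is a \emph{basis} if the following map is bijective:
$$\beta:\left\{\begin{array}{rcl}
A^{\otimes N}&\longrightarrow&B\\
a_1\otimes\ldots\otimes a_N&\longmapsto&\iota_{\chi_1}(a_1)\ldots\iota_{\chi_N}(a_N).
\end{array}\right.$$
\item The pair is \emph{of finite type} if $B$ has a character $\zeta$ such that $(Id\otimes\zeta)\circ\rho=\varepsilon(-)1_A$ and such that, for all $n\geq 0$, there is a finite-dimensional subspace $A_{(n)}$ of $A$ with:
$$\rho(A)\subseteq A_{(n)}\otimes B+A\otimes Ker(\zeta)^{n+1}.$$
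\end{enumerate}
\end{defi}

In the commutative case, $(\chi_i)$ is a basis if, and only if, $m\mapsto(\chi_i\act m)_i$ is a bijection from $M(R)$ to $G(R)^N$ for all $R$.

\begin{lemma}\label{lemdouble}
Up to isomorphism, a pair equipped with a basis of one character is the same thing as a double bialgebra equipped with the counit of $\delta$.
\end{lemma}

\begin{proof}
In a double bialgebra, the counit of $\delta$ gives $\beta=Id$. Conversely, if $(\chi)$ is a basis, then $\beta=\iota_\chi$ is an algebra isomorphism. As $\rho$ is a coaction, $\delta\circ\beta=(\beta\otimes Id)\circ\rho$ and $\varepsilon_B\circ\beta=\chi$. So $\beta$ identifies $\rho$ with $\delta$ and $\chi$ with $\varepsilon_B$.
\end{proof}

\section{Connectedness}

For double bialgebras, the first point below is proved in \cite{F22}.

\begin{prop}\label{propconnected}
Let $(A,B)$ be a pair with a basis $(\chi_1,\ldots,\chi_N)$.
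\begin{enumerate}
\item If $A$ is connected, then $A$ and $B$ are commutative.
\item If $A$ is commutative and has no idempotent other than $0$ and $1$, then $A$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\iota_i$ for $\iota_{\chi_i}$. These are injective algebra morphisms, whose images generate $B$.

1. Let us fix $i,j$, possibly equal. In the convolution algebra $Hom(A\otimes A,B)$, we put $u_1=\iota_i\otimes\varepsilon$, $u_2=\varepsilon\otimes\iota_i$, $v_1=\iota_j\otimes\varepsilon$ and $v_2=\varepsilon\otimes\iota_j$. They are invertible, as $A$ has an antipode. By (\ref{EQiota}), $\iota_i*\iota_j=\iota_{\chi_i*\chi_j}$ is an algebra morphism, which reads:
$$u_1*u_2*v_1*v_2=u_1*v_1*u_2*v_2.$$
Hence $u_2*v_1=v_1*u_2$: the images of $\iota_i$ and $\iota_j$ commute. So $B$ is commutative, and so is $A$.

2. Let $e=(e_{ij})\in M_d(A)$ be a multiplicative matrix: $\Delta(e_{ij})=\sum_k e_{ik}\otimes e_{kj}$ and $\varepsilon(e)=1$. By (\ref{EQiota}), $\lambda\mapsto(\iota_\lambda(e_{ij}))$ is an algebra morphism from $A^*$ to $M_d(B)$. Its image is finite-dimensional, since each $\rho(e_{ij})$ is a finite sum of tensors. As $\iota_1$ is injective, $e$ is annihilated by a nonzero polynomial $p\in\K[X]$.

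Let $s$ be a coefficient of the characteristic polynomial of $e$. Modulo any prime ideal of $A$, the eigenvalues of $e$ are roots of $p$. So the class of $s$ belongs to a fixed finite set of elements algebraic over $\K$. Hence some nonzero polynomial in $s$ lies in all prime ideals and is nilpotent, and $\K[s]$ is finite-dimensional. Having no nontrivial idempotent, $\K[s]$ is local, so $s-\varepsilon(s)$ is nilpotent.

Therefore the characteristic polynomial of $e$ is $(X-1)^d$ modulo nilpotents, and $e-1$ is nilpotent by the Cayley--Hamilton theorem. Any finite-dimensional subcoalgebra is spanned by the entries of the matrix of its regular comodule. So $\sum_k(\varepsilon(-)1-Id)^{*k}$ converges, and it is an antipode. By Cartier's theorem, a commutative Hopf algebra in characteristic zero is reduced \cite[11.4]{Waterhouse}. Hence the trace of $e$ is $d1_A$. Applying this to the regular comodule of a simple subcoalgebra, we find that this subcoalgebra contains $1_A$, so is $\K1_A$.
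\end{proof}

\chapter{Cointeracting bialgebras from compact operads}

\section*{Introduction}

The duality used in \cite{F17} requires finite-dimensional components and $\bfP(0)=(0)$. Both restrictions exclude natural double bialgebras, as section \ref{sectdouble} will show. We remove them by working with the functors of points.

\section{Compact operads and substitution spaces}

\begin{defi}
Let $(\bfC(n))_{n\geq 0}$ be an $\mathbb{S}$-module. A \emph{compact operad} is an operad structure on the dual $\mathbb{S}$-module $\bfP(n)=\bfC(n)^*$, whose compositions are the transposes of the components of linear maps:
$$\gamma:\bfC(m)\longrightarrow\bigoplus_{k\geq 0}\:\bigoplus_{m_1+\ldots+m_k=m}\bfC(k)\otimes\bfC(m_1)\otimes\ldots\otimes\bfC(m_k).$$
\end{defi}

Thus $\bfC$ is a cooperad. When $\bfC(0)\neq(0)$, it matters that the sum over $k$ is a direct sum. Any operad with $\bfP(0)=(0)$ and finite-dimensional components is compact.

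\begin{defi}
A \emph{substitution space} of rank $N$ is a vector space $L$, with a family $x=(x_1,\ldots,x_N)$ of elements of $L^\K$ and a polynomial map $\act:L^R\times(L^R)^N\longrightarrow L^R$, linear in its first argument, such that:
\begin{align*}
x_i\act c&=c_i,&a\act x&=a,&(a\act c)\act d&=a\act(c\loz d),
\end{align*}
where $c\loz d=(c_1\act d,\ldots,c_N\act d)$.
\end{defi}

For such a space, $\loz$ is a monoid law with unit $x$. So $B=S(L)^{\otimes N}$ is a bialgebra, and $\act$ defines a coaction $\rho$ of $B$ on $S(L)$ with $\rho(L)\subseteq L\otimes B$.\\

Let $\bfP$ be a compact operad. Its compositions are multilinear polynomial maps, so $\bfP^R(n)=\bfC(n)^R$ is an operad over $R$. The completed free $\bfP^R$-algebra on $x_1,\ldots,x_N$ is:
\begin{align*}
F_N(R)&=\prod_{n\geq 0}\bfP^R(n)\otimes_{\sym_n}V^{\otimes n}=L(N)^R,&L(N)&=\bigoplus_{n\geq 0}\left(\bfC(n)\otimes(V^*)^{\otimes n}\right)^{\sym_n}.
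\end{align*}
For $a=\sum a_k\in F_N(R)$ and $c\in F_{N'}(R)^N$, we put:
$$a\act c=\sum_{k\geq 0}a_k(c),\qquad\mbox{where }(p\otimes x_{i_1}\ldots x_{i_k})(c)=p(c_{i_1},\ldots,c_{i_k}).$$

\begin{lemma}\label{lemfree}
This sum converges and defines a polynomial map. The map $a\mapsto a\act c$ is a continuous morphism of $\bfP^R$-algebras, and $(a\act c)\act d=a\act(c\loz d)$ for any numbers of variables. In particular, $L(N)$ is a substitution space of rank $N$.
\end{lemma}

\begin{proof}
Let $f\in L(N')$. It involves finitely many elements of $\bfC$, and $f(a_k(c))$ is computed from the components of their images by $\gamma$ whose first factor is $\bfC(k)$. So $f(a_k(c))=0$ for $k$ greater than a bound depending only on $f$. The sum therefore converges, and it is natural in $R$.

On the direct sum of the components of $F_N(R)$, which is the free $\bfP^R$-algebra, $a\mapsto a\act c$ is the morphism sending $x_i$ to $c_i$. This direct sum is dense and polynomial maps are continuous, so we have a morphism on $F_N(R)$. Finally:
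$$(a\act c)\act d=\sum_k a_k(c)\act d=\sum_k a_k(c\loz d)=a\act(c\loz d).$$
The other axioms are clear.
\end{proof}

\section{Group laws}

The operad $\binf$ \cite[definition 19]{F17} has $\sym_k\times\sym_l$-invariant generators $\lfloor-,-\rfloor_{k,l}$, $k,l\geq 0$. Its relations are $\lfloor-,-\rfloor_{k,0}=\lfloor-,-\rfloor_{0,k}=\delta_{k,1}I$ and:
\begin{align}\label{EQbinf}
\lfloor u\star v,w\rfloor=\lfloor u,v\star w\rfloor.
\end{align}
Here $u,v,w$ are commutative monomials, and $u\star v$ is the sum, over all partitions of the set of letters of $u$ and $v$, of the product of the brackets of the blocks.

A \emph{group law} over a compact operad $\bfP$ is an element $\Theta\in F_2(\K)$ such that, writing $\Theta(a,b)$ for $\Theta\act(a,b)$:
\begin{align*}
\Theta(x_1,0)&=x_1,&\Theta(0,x_2)&=x_2,&\Theta(\Theta(x_1,x_2),x_3)&=\Theta(x_1,\Theta(x_2,x_3)).
\end{align*}
The next lemma is the operadic form of \cite[theorem 31]{F17}.

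\begin{lemma}\label{lemlaw}
The operad morphisms $\theta:\binf\longrightarrow\bfP$ are in bijection with the group laws over $\bfP$, through:
$$\Theta=\sum_{k,l\geq 0}\frac{1}{k!l!}\theta_{k,l}\otimes x_1^kx_2^l,\qquad\theta_{k,l}=\theta(\lfloor-,-\rfloor_{k,l}).$$
\end{lemma}

\begin{proof}
By (\ref{EQschur}), any element of $F_2(\K)$ has this form for a unique family of invariant elements $\theta_{k,l}$. The first relations of $\binf$ correspond to the two unit conditions. Assume that they hold. For $u,v,w$ of lengths $k,l,m$, relation (\ref{EQbinf}) is an equality between two $\sym_k\times\sym_l\times\sym_m$-invariant elements of $\bfP(k+l+m)$. By (\ref{EQschur}), it can be tested on $(x_1^k,x_2^l,x_3^m)$. Dividing by $k!l!m!$ and summing, all these relations together are equivalent to:
$$\lfloor e^{x_1}\star e^{x_2},e^{x_3}\rfloor=\lfloor e^{x_1},e^{x_2}\star e^{x_3}\rfloor.$$
The exponential formula for set partitions gives $e^{x_1}\star e^{x_2}=e^{\Theta(x_1,x_2)}$. So this equality is the associativity of $\Theta$.
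\end{proof}

\textbf{Example.} The Baker--Campbell--Hausdorff series is a group law over $\lie$. It defines a morphism $\theta_{BCH}:\binf\longrightarrow\lie$.

\begin{theo}\label{theoconstruction}
Let $\bfP$ be a compact operad and $\theta:\binf\longrightarrow\bfP$ be an operad morphism, with group law $\Theta$. We put $A^*_\bfP(V)=S(L(N))$ and $D^*_\bfP(V)=S(L(N))^{\otimes N}$. The maps $\Theta(-,-)$, $\loz$ and $\act$ make them a pair of cointeracting bialgebras, with basis $(x_1,\ldots,x_N)$. If $\bfP(0)=(0)$ and all the $\bfP(n)$ are finite-dimensional, this is the pair of \cite[corollary 51]{F17}.
\end{theo}

\begin{proof}
Substituting elements of $F_N(R)$ in the axioms of $\Theta$, we obtain by lemma \ref{lemfree} that $\Theta(-,-)$ is a monoid law on $F_N(R)$, with unit $0$. By the same lemma, $\act$ is an action of $(F_N(R)^N,\loz)$, and:
\begin{align*}
\Theta(a,b)\act c&=\Theta(a\act c,b\act c),&0\act c&=0.
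\end{align*}
So we have a pair. As $x_i\act c=c_i$, the $x_i$ form a basis.

In the finite-dimensional case, the algebras of \cite{F17} are the same symmetric algebras. On characters, the two laws and the action are given by the same formulas \cite[theorem 31, propositions 54 and 56--58]{F17}. Polynomial maps are determined by their values over $\K$, so the two pairs are equal.
\end{proof}

\chapter{Operads from cointeracting bialgebras}

\section*{Introduction}

We now prove that any substitution space is the dual of a completed free algebra (theorem \ref{theoreconstruction}). The logarithm turns any pair with a basis and with $A$ connected into a substitution space, and the converse of theorem \ref{theoconstruction} follows.

In the first three sections, $L$ is a substitution space of rank $N$. We put $\g=L^\K$ and $B=S(L)^{\otimes N}$.

\section{Equivariant operations}

We have $(sx)\loz(tx)=stx$ for $s,t\in R$. So $a\mapsto a\act tx$ is a linear action of the multiplicative monoid of $R$, that is, a coaction on $L$ of $\K[t]$ with $t$ group-like. This is a grading:
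\begin{align*}
L&=\bigoplus_{n\geq 0}L_n,&\g&=\prod_{n\geq 0}\g_n,&\g_n&=L_n^*=\{a\in\g\mid a\act tx=t^na\}.
\end{align*}
Each $x_i$ belongs to $\g_1$. As $(tx)\loz c=tc$:
\begin{align}\label{EQhomog}
a\act tc=(a\act tx)\act c.
\end{align}
Hence $a\in\g_n$ if, and only if, $c\mapsto a\act c$ is homogeneous of degree $n$. In particular, $\g_0$ is the space of \emph{constants}, the elements $a$ such that $a\act c=a$ for all $c$.

\begin{defi}
For $n\geq 0$, $\bfE(n)$ is the space of multilinear polynomial maps $q:(L^R)^n\longrightarrow L^R$ which are \emph{equivariant}:
$$q(a_1\act c,\ldots,a_n\act c)=q(a_1,\ldots,a_n)\act c.$$
Equivalently, $q^\vee:L\longrightarrow L^{\otimes n}$ is a morphism of $B$-comodules.
\end{defi}

These spaces form an operad $\bfE$, with $\bfE(0)=\g_0$ and:
\begin{align}\label{EQcomp}
(q\circ(q_1,\ldots,q_k))^\vee=(q_1^\vee\otimes\ldots\otimes q_k^\vee)\circ q^\vee.
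\end{align}
Taking $c=tx$, we see that $q(\g_{n_1},\ldots,\g_{n_k})\subseteq\g_{n_1+\ldots+n_k}$, so $q^\vee$ preserves the degree.

\begin{lemma}\label{lemeval}
For all $n\geq 0$, the maps $q\mapsto q(x^\alpha)$ define a bijection:
$$\bigoplus_{|\alpha|=n}\bfE(n)^{\sym_\alpha}\longrightarrow\g_n.$$
\end{lemma}

\begin{proof}
Let us consider the polynomial maps $u:(L^R)^N\longrightarrow L^R$ such that $u(c\loz d)=u(c)\act d$. For any $a\in\g$, the map $c\mapsto a\act c$ is of this kind, and it sends $x$ to $a$. Conversely, $u(c)=u(x\loz c)=u(x)\act c$. So $u\mapsto u(x)$ is a bijection from the space of these maps to $\g$, and $\g_n$ corresponds to the maps homogeneous of degree $n$.

As $a\mapsto a\act d$ is linear, the multihomogeneous components of such a map $u$, and their polarizations, are equivariant. So the maps of degree $n$ are written in a unique way as $c\mapsto\sum_{|\alpha|=n}q_\alpha(c^\alpha)$, with $q_\alpha\in\bfE(n)^{\sym_\alpha}$. Conversely, any such sum is equivariant and of degree $n$.
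\end{proof}

\section{Local finiteness}

We fix an element $\mu\in\bfE(2)$, which will later be a Lie bracket.

\begin{defi}\label{defiQ}
\begin{enumerate}
\item $\bfZ(n)$ is the $\sym_n$-submodule of $\bfE(n)$ generated by the spaces $\bfE(n)^{\sym_\alpha}$, with $\alpha\in\N^N$ and $|\alpha|=n$, and also by $\mu$ if $n=2$. The suboperad of $\bfE$ generated by $\bfZ$ is denoted by $\bfQ$.
\item Let $Y$ be a set of equivariant operations, of any arities. For a subspace $W$ of $L$, $Y^\vee(W)$ is the subspace of $T(L)$ spanned by the $q^\vee(f)$, with $q\in Y$ and $f\in W$. We say that $Y$ is \emph{locally finite} if $Y^\vee(W)$ is finite-dimensional whenever $W$ is.
\end{enumerate}
\end{defi}

Note that $\bfZ(0)=\bfE(0)$ and $\bfZ(1)=\bfE(1)$. Local finiteness means that $Y^\vee(W)\subseteq\bigoplus_{k\leq k_0}W'^{\otimes k}$ for some $k_0$ and some finite-dimensional $W'$. It is preserved by finite unions, by linear spans and by permutations of the arguments. By (\ref{EQcomp}), if $Y$ and $Y'$ are locally finite, then so is:
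$$Y\circ Y'=\{q\circ(q_1,\ldots,q_k)\mid q\in Y,\:q_1,\ldots,q_k\in Y'\}.$$

\begin{theo}\label{theofinite}
The operad $\bfQ$ is locally finite.
\end{theo}

Three lemmas prepare the proof.

\begin{lemma}\label{lemZ}
$\bfZ$ is locally finite, and it is stable under the insertion of a constant in one argument.
\end{lemma}

\begin{proof}
Let $f\in L$. As $\rho(f)\in L\otimes B$, there are an integer $k_0$ and a finite-dimensional subspace $W'$ of $L$ such that, for all $a\in\g$, the function $c\mapsto f(a\act c)$ belongs to $S(W')^{\otimes N}$ and has degree at most $k_0$. If $q\in\bfE(k)^{\sym_\alpha}$, then $q^\vee(f)$ is the polarization of this function for $a=q(x^\alpha)$. So it belongs to $W'^{\otimes k}$, and it is zero if $k>k_0$. Adding $\mu$ does not affect local finiteness.

Inserting a constant in an $\sym_\alpha$-invariant operation gives an $\sym_{\alpha'}$-invariant one, where $\alpha'$ is obtained by lowering one entry of $\alpha$. Inserting a constant in $\mu$ gives an element of $\bfE(1)=\bfZ(1)$.
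\end{proof}

\begin{lemma}\label{lemnil}
Let $J\subseteq\bfE(1)$ be the set of operations $q(b,-)$, with $q\in\bfE(2)$ and $b\in\g_0$. Let $W\subseteq L$ be a subspace of finite dimension $d$, stable under $u^\vee$ for all $u\in\bfE(1)$. Then:
$$\forall u_1,\ldots,u_d\in J,\qquad u_d^\vee\circ\ldots\circ u_1^\vee(W)=(0).$$
\end{lemma}

\begin{proof}
Let $u=q(b,-)\in J$. We first prove that $u^\vee$ is locally nilpotent. We compare $u$ with the linear map $\tau=q(x_1,-)$, which raises the degree by $1$. Let us put $c^\pm=(x_1\pm b,x_2,\ldots,x_N)$. As $b$ is a constant, $c^-\loz c^+=x$. As $q$ is equivariant, $\tau(a)\act c^+=(\tau+u)(a\act c^+)$. Hence, for all $a\in\g$ and $k\geq 0$:
$$\tau^k(a\act c^-)\act c^+=(\tau+u)^k(a).$$
Let $f\in L_n$. The function $a\mapsto f(a\act c^+)$ is an element of $L$, so it vanishes on the image of $\tau^k$ for $k$ large enough. For such a $k$, $f((\tau+u)^k(a))=0$ for all $a$. If $a\in\g_n$, the component of degree $n$ of $(\tau+u)^k(a)$ is $u^k(a)$, so $f(u^k(a))=0$. As $(u^\vee)^k(f)$ belongs to $L_n$, it is zero.

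The set $J$ is a semigroup, since $q(b,-)\circ u'=(q\circ_2u')(b,-)$. So the maps $u^\vee$, $u\in J$, restrict to a semigroup of nilpotent endomorphisms of $W$. Levitzki's theorem \cite[theorem 2.1.7]{RR} states that such a semigroup is strictly triangular in a suitable basis. Any product of $d$ of its elements is therefore zero.
\end{proof}

Let $Y$ be the set of operations $e\circ z$, with $e\in\bfE(1)$ and $z\in\bfZ(r)$, $r\geq 2$. It is locally finite. A \emph{translation} is a linear map of the form:
$$a\mapsto y(b_1,\ldots,b_{i-1},a,b_{i+1},\ldots,b_r),$$
where $y\in Y$ and the $b_j$ are homogeneous elements of $\g$. Its degree is the sum of the degrees of the $b_j$.

\begin{lemma}\label{lemtrans}
For any finite-dimensional subspace $W$ of $L$, there exists $h$ such that, for all translations $u_1,\ldots,u_h$, $u_h^\vee\circ\ldots\circ u_1^\vee(W)=(0)$.
\end{lemma}

\begin{proof}
Let $u$ be a translation. The map $u^\vee$ lowers the degree by $deg(u)$. If $deg(u)=0$, all the $b_j$ are constants; inserting all of them but one in $y$, we see that $u\in J$. Moreover, $u^\vee(f)$ is obtained by contracting all factors of $y^\vee(f)$ but one. As $Y$ is locally finite, for a given $f$ these elements span a finite-dimensional space.

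We proceed by induction on the smallest $n$ such that $W\subseteq L_0\oplus\ldots\oplus L_{n-1}$. If $n=0$, then $W=(0)$. Otherwise, let $W'=\bfE(1)^\vee(W)$. It contains $W$, it is stable under $\bfE(1)$, and its dimension $d$ is finite by lemma \ref{lemZ}. Let $W''$ be the sum of the spaces $u^\vee(W')$, over all translations $u$ of positive degree. It is finite-dimensional and included in $L_0\oplus\ldots\oplus L_{n-2}$. Let $h''$ be the integer given for $W''$ by the induction hypothesis.

We take $h=d+h''$. If $u_1,\ldots,u_d$ all have degree $0$, lemma \ref{lemnil} applies to $W'$. If not, let $j\leq d$ be the first index with $deg(u_j)>0$. Then $u_j^\vee\circ\ldots\circ u_1^\vee(W)\subseteq W''$, and this space is annihilated by the next $h''$ maps.
\end{proof}

\begin{proof} (Theorem \ref{theofinite}).
The operations of arity $0$ send $L$ to $\K$, so can be ignored. For $k\geq 1$, $\bfQ(k)$ is spanned by compositions along rooted trees with vertices decorated by $\bfZ$. A subtree without inputs evaluates to a constant, which can be absorbed in the vertex it is attached to, by lemma \ref{lemZ}. Consecutive unary vertices can be merged, since $\bfZ(1)=\bfE(1)$. So, up to permutations of the inputs, it is enough to consider the trees whose vertices are decorated by $Y$ and whose inputs are decorated by $\bfE(1)$.

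The height of such a tree is the greatest number of vertices on a path from the root to an input. The trees of height at most $j$ give a set $Y_j$ of operations, with $Y_0=\bfE(1)$ and $Y_{j+1}=Y_0\cup(Y\circ Y_j)$. By induction, each $Y_j$ is locally finite.

Let $W$ be finite-dimensional, and let $h$ be given by lemma \ref{lemtrans}. Let $q$ be given by a tree of height greater than $h$, and let $a_1,\ldots,a_k\in\g$ be homogeneous. Every subtree evaluates on the $a_i$ to a homogeneous element. Following a longest path from the root, we can therefore write:
$$q(a_1,\ldots,a_k)=u_1\circ\ldots\circ u_h(b),$$
with $b\in\g$ and $u_1,\ldots,u_h$ translations. So $f(q(a_1,\ldots,a_k))=0$ for all $f\in W$. As this holds for all homogeneous $a_i$, $q^\vee(W)=(0)$. Hence only $Y_h$ contributes to $\bfQ^\vee(W)$, which is finite-dimensional.
\end{proof}

\section{The operad of a substitution space}

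\begin{theo}\label{theoreconstruction}
There exists a compact operad $\bfP$, with $\bfQ\subseteq\bfP\subseteq\bfE$, such that the evaluation
$$ev:\left\{\begin{array}{rcl}
F_N(R)&\longrightarrow&L^R\\
p\otimes x_{i_1}\ldots x_{i_n}&\longmapsto&p(x_{i_1},\ldots,x_{i_n})
\end{array}\right.$$
is a natural isomorphism of $\bfP^R$-algebras, compatible with $\act$. If $L_0=(0)$ and all the $L_n$ are finite-dimensional, then $\bfP=\bfQ$, $\bfP(0)=(0)$, and all the $\bfP(n)$ are finite-dimensional.
\end{theo}

\begin{proof}
\emph{First step: the operad.} Let $\bfC(k)\subseteq\bfQ(k)^*$ be the span of the coefficients $q\mapsto f(q(a_1,\ldots,a_k))$, with $f\in L$ and $a_i\in\g$. It is stable under $\sym_k$ and separates the points of $\bfQ(k)$. So $\bfQ(k)$ embeds in $\bfP(k)=\bfC(k)^*$. Its image is dense, as no nonzero element of $\bfC(k)$ vanishes on it.

By theorem \ref{theofinite}, for a given $f$, the map $q\mapsto q^\vee(f)$ has finite rank on $\bfQ(k)$ and is zero for $k$ large. Its coordinates belong to $\bfC(k)$. This defines a linear map:
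$$\kappa=\sum_k\kappa_k:L\longrightarrow\bigoplus_{k\geq 0}\bfC(k)\otimes L^{\otimes k},\qquad q^\vee(f)=(q\otimes Id)\circ\kappa_k(f)\mbox{ for }q\in\bfQ(k).$$
Let us write $\kappa_k(f)=\sum\varphi\otimes f_1\otimes\ldots\otimes f_k$. If $q_j\in\bfQ(m_j)$ and $a^j\in\g^{m_j}$, then:
$$f\left((q\circ(q_1,\ldots,q_k))(a^1,\ldots,a^k)\right)=\sum\varphi(q)f_1(q_1(a^1))\ldots f_k(q_k(a^k)).$$
As a function of $(q,q_1,\ldots,q_k)$, this belongs to $\bfC(k)\otimes\bfC(m_1)\otimes\ldots\otimes\bfC(m_k)$, and it is zero for $k$ large. So the transposes of the compositions of $\bfQ$ define maps $\gamma$ with values in the required direct sums. Transposing again gives continuous compositions on $\bfP$, which extend those of $\bfQ$. The operad axioms hold by density, so $\bfP$ is a compact operad.

The formula $p^\vee=(p\otimes Id)\circ\kappa_k$ defines a continuous map from $\bfP(k)$ to $Hom(L,L^{\otimes k})$, injective by definition of $\bfC(k)$. The compositions (\ref{EQcomp}) are continuous. The comodule morphisms form a closed subspace, since the condition on each $f$ involves finitely many values of $p^\vee$. By density, we obtain an embedding of operads of $\bfP$ in $\bfE$.

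\emph{Second step: the evaluation.} Through $\kappa$, $L^R$ is a $\bfP^R$-algebra. In degree $n$, $ev$ is a linear polynomial map, so it is the transpose of a linear map from $L_n$ to the component of degree $n$ of $L(N)$. As $\bfZ\subseteq\bfP\subseteq\bfE$, we have $\bfP(n)^{\sym_\alpha}=\bfE(n)^{\sym_\alpha}$ for all $\alpha\in\N^N$ with $|\alpha|=n$. By (\ref{EQschur}) and lemma \ref{lemeval}, $ev$ is bijective for $R=\K$. A linear map with bijective transpose is bijective, so $ev$ is bijective for all $R$.

By continuity, $ev$ is a morphism of $\bfP^R$-algebras. If $a=p\otimes x_{i_1}\ldots x_{i_n}\in F_N(\K)$ and $c\in F_N(\K)^N$, the equivariance of $p$ gives:
$$ev(a)\act ev(c)=p(ev(c_{i_1}),\ldots,ev(c_{i_n}))=ev(a\act c).$$
This extends to all $a\in F_N(\K)$ by linearity and continuity, and then to all $R$.

\emph{Last step: finiteness.} Suppose that $L_0=(0)$ and that all the $L_n$ are finite-dimensional. By lemma \ref{lemeval}, $\bfE(0)=(0)$ and all the $\bfZ(n)$ are finite-dimensional. There are finitely many trees with $n$ inputs and vertices of arity at least $2$. By the description of $\bfQ$ in the proof of theorem \ref{theofinite}, $\bfQ(n)$ is finite-dimensional, and so equal to $\bfP(n)$.
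\end{proof}

\section{Characterization of the operadic pairs}

\begin{lemma}\label{lemtype}
Let $L$ be a substitution space. Let $(A,B)$ be a pair with $A=S(L)$, whose counit is the evaluation at $0$, and where $B$ and $\rho$ are defined by $L$. This pair is of finite type if, and only if, $L_0=(0)$ and all the $L_n$ are finite-dimensional.
\end{lemma}

\begin{proof}
A character $\zeta$ with $(Id\otimes\zeta)\circ\rho=\varepsilon(-)1$ is a point $c\in\g^N$ such that $a\act c=0$ for all $a$. Taking $a=x_i$ gives $c=0$, and $a\act 0$ is the component of degree $0$ of $a$. So $\zeta$ exists if, and only if, $L_0=(0)$, which we now assume.

We extend the grading of $L$ to $A=\bigoplus A_k$, and denote by $B^{[k]}$ the space of homogeneous polynomials of degree $k$ in $c$. Then $Ker(\zeta)^{n+1}=\bigoplus_{k>n}B^{[k]}$. By (\ref{EQhomog}), $\rho(A)\subseteq\bigoplus_kA_k\otimes B^{[k]}$. So $A_{(n)}=A_0\oplus\ldots\oplus A_n$ satisfies the inclusion of definition \ref{defibasis}, and it is finite-dimensional if the $L_k$ are.

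Conversely, let $A_{(n)}$ be any subspace satisfying this inclusion, and let $f\in L_n$. Evaluating the second factor of $\rho(f)$ at $c=tx$, we get:
$$f\otimes t^n\in A_{(n)}\otimes\K[t]+A\otimes t^{n+1}\K[t].$$
So $L_n\subseteq A_{(n)}$.
\end{proof}

\begin{theo}\label{theomain}
Let $(A,B)$ be a pair of cointeracting bialgebras and $V$ be a space of dimension $N\geq 1$. The following conditions are equivalent:
\begin{enumerate}
\item $(A,B)$ is isomorphic to $(A^*_\bfP(V),D^*_\bfP(V))$, for a compact operad $\bfP$ and a morphism $\theta:\binf\longrightarrow\bfP$.
\item The same holds with $\theta$ the composition of $\theta_{BCH}$ and of a morphism from $\lie$ to $\bfP$.
\item $(A,B)$ has a basis of $N$ characters, and $A$ is connected.
\item $(A,B)$ has a basis of $N$ characters, and $A$ is commutative with no idempotent other than $0$ and $1$.
\end{enumerate}
When they hold, the isomorphism of point 2 can be chosen to send any given basis to $(x_1,\ldots,x_N)$. Moreover, $\bfP$ can then be chosen with $\bfP(0)=(0)$ and finite-dimensional components if, and only if, $(A,B)$ is of finite type.
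\end{theo}

\begin{proof}
$2\Longrightarrow 1$ is obvious. $1\Longrightarrow 4$ follows from theorem \ref{theoconstruction}, as $A^*_\bfP(V)$ is a polynomial algebra. $4\Longrightarrow 3$ is proposition \ref{propconnected}-2.

$3\Longrightarrow 2$. By proposition \ref{propconnected}-1, $A$ and $B$ are commutative. We put $L=A_+/A_+^2$. Then $L^R$ is the set of infinitesimal characters, a Lie subalgebra of the convolution algebra $Hom(A,R)$. We use the following classical fact on connected bialgebras \cite{CP}: the convolution exponential is a bijection from $L^R$ to $G(R)$, natural in $R$, and $\log(\exp(a)*\exp(b))$ is given by the Baker--Campbell--Hausdorff series.

The monoid $M(R)$ acts on the whole of $Hom(A,R)$, by $u\act m=m_R\circ(u\otimes m)\circ\rho$, where $m_R$ is the product of $R$. By the axioms of a pair, $u\mapsto u\act m$ is a continuous endomorphism of the convolution $R$-algebra, which preserves $u(1)$. So it commutes with $\exp$ and $\log$. As it preserves $G(R)$, it preserves $L^R$, on which it acts by an $R$-linear Lie algebra endomorphism.

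Let $(\chi_i)$ be a basis and let $x_i=\log(\chi_i)$. Then $m\mapsto(x_i\act m)_i$ is a natural bijection from $M(R)$ to $(L^R)^N$, through which we identify these two sets. The unit of $M(R)$ becomes $x$, its product becomes $\loz$, and $x_i\act c=c_i$. So $L$ is a substitution space, and its Lie bracket $\mu$ belongs to $\bfE(2)$.

Let $\bfP$ be given by theorem \ref{theoreconstruction}. The element $\mu\in\bfP(2)$ is antisymmetric and satisfies the Jacobi identity, because this holds in $\bfE$. It defines a morphism from $\lie$ to $\bfP$, whose group law is the Baker--Campbell--Hausdorff series of $\mu$. As $ev$ is continuous and preserves $\mu$, the map $\exp\circ\,ev$ is a natural isomorphism of monoids from $F_N(R)$ to $G(R)$, which sends $x_i$ to $\chi_i$. As $ev$ preserves $\act$, it also identifies $(F_N(R)^N,\loz)$ with $M(R)$, compatibly with the actions. By Yoneda's lemma, this is an isomorphism of pairs.

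If $(A,B)$ is of finite type, we identify $A$ with $S(L)$ through the exponential. Lemma \ref{lemtype} and theorem \ref{theoreconstruction} then show that $\bfP(0)=(0)$ and that all the $\bfP(n)$ are finite-dimensional. Conversely, for an operad with these two properties, the grading of $L(N)$ is the grading by arity, and lemma \ref{lemtype} shows that the pair is of finite type.
\end{proof}

\chapter{Examples and applications}

We first specialize theorem \ref{theomain} to one color. We then look at how much of $(\bfP,\theta)$ is determined by the pair, and we end with two consequences for the general theory.

\section{Double bialgebras}\label{sectdouble}

By lemma \ref{lemdouble} and theorem \ref{theomain}:

\begin{cor}\label{cordouble}
A double bialgebra is connected if, and only if, it is isomorphic to the double bialgebra $(A^*_\bfP(\K),D^*_\bfP(\K))$ of a compact operad $\bfP$ with a morphism from $\lie$. It is given by the construction of \cite{F17} with one color if, and only if, it is connected and of finite type.
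\end{cor}

\textbf{Examples.}
\begin{enumerate}
\item In the chromatic double bialgebra of graphs \cite{FChrom}, $\delta(G)$ is the sum of the tensors $(G/\!\sim)\otimes(G|\!\sim)$, over the partitions $\sim$ of $G$ into connected induced subgraphs. If $G/\!\sim$ has $k$ vertices, then $G|\!\sim$ is a product of $k$ nonempty graphs. We take for $\zeta$ the counit of $\Delta$, and for $A_{(n)}$ the span of the graphs with at most $n$ vertices. So this double bialgebra comes from an operad with finite-dimensional components.
\item In the double bialgebra of quasisymmetric functions \cite{F22}, the monomial functions $M_{(n)}$, $n\geq 1$, are primitive for $\Delta$ and group-like for $\delta$. In logarithmic coordinates, they are linear functions, and $M_{(n)}(a\act tx)=tM_{(n)}(a)$. So $L_1$ is infinite-dimensional. This double bialgebra comes from a compact operad, but is not given by the theorem of \cite{F17}.
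\item Let $\K[X,Y]$ have $X$ and $Y$ primitive for $\Delta$, with:
\begin{align*}
\delta(X)&=X\otimes X,&\delta(Y)&=X\otimes Y+Y\otimes 1.
\end{align*}
Its characters are the affine maps of a line, with their sum and their composition. Here $Y\in L_0$, so any operad giving this connected double bialgebra has $\bfP(0)\neq(0)$.
\end{enumerate}

\textbf{Remark.} The hypothesis on the characteristic cannot be removed. Suppose that a double bialgebra $A$ is of the form $S(L)$, with $L\subseteq A_+$ and $\delta(L)\subseteq L\otimes A$, as all operadic ones are. Then the coefficients of the comodule $A_+/A_+^2\approx L$ generate $A$. In characteristic $p$, take $\K[X,Y]$ with $X,Y$ primitive and:
\begin{align*}
\delta(X)&=X\otimes X,&\delta(Y)&=X^p\otimes Y+Y\otimes X^p.
\end{align*}
This is a connected double bialgebra, for which these coefficients only generate $\K[X]$.

\section{What the pair determines}

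Let $\bfP$ be a compact operad with a morphism $\theta$, and let $(A,B)=(A^*_\bfP(V),D^*_\bfP(V))$. The comodule $L(N)$ is isomorphic to $A_+/A_+^2$, so the operad $\bfE$ depends only on the pair. We take for $\mu$ the Lie bracket of infinitesimal characters. Then $\bfQ$ depends only on the pair and on $N$. By lemma \ref{lemfree}, the action of $\bfP$ on its free algebra is an operad morphism $\Phi:\bfP\longrightarrow\bfE$.

\begin{prop}\label{propoperad}
The morphism $\Phi$ is bijective in arities $n\leq N$, and its image contains $\bfQ$. In particular, for a pair of finite type, the operad of theorem \ref{theomain} has the smallest possible dimension in every arity.
\end{prop}

\begin{proof}
Let us consider the maps:
$$\bigoplus_{|\alpha|=n}\bfP(n)^{\sym_\alpha}\longrightarrow\bigoplus_{|\alpha|=n}\bfE(n)^{\sym_\alpha}\longrightarrow\g_n.$$
Their composition is bijective by (\ref{EQschur}), and the second one is bijective by lemma \ref{lemeval}. So $\Phi$ is bijective on $\sym_\alpha$-invariants. If $n\leq N$, we can choose $\alpha$ with $\sym_\alpha$ trivial. The bilinear part of $\Theta$ is $\theta_{1,1}$, so $\mu=\Phi(\theta_{1,1}-\theta_{1,1}^{(12)})$. Hence the image of $\Phi$ contains $\bfZ$, and therefore $\bfQ$.
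\end{proof}

\textbf{Remark.} The component $\bfP(N+1)$ is not determined. Add to the unit operad the sign representation in arity $N+1$, all nontrivial compositions being zero, and take $\Theta=x_1+x_2$. As $\Lambda^{N+1}(V)=(0)$, the pair does not change.

\begin{prop}\label{proptheta}
Let $\bfP$ be a compact operad. Consider the multiplicative coproducts on $S(L(N))$, with counit the evaluation at $0$, which make it cointeract with $D^*_\bfP(V)$ through $\act$. The map sending $\theta:\binf\longrightarrow\bfP$ to the coproduct of $A^*_\bfP(V)$ is injective if $N\geq 2$. It is a bijection onto this set if $N\geq 3$.
\end{prop}

\begin{proof}
Such a coproduct is a natural monoid law $\cdot$ on $F_N(R)$, with unit $0$, such that $(a\cdot b)\act c=(a\act c)\cdot(b\act c)$. Let $N\geq 2$ and $\Theta=x_1\cdot x_2$. This element is fixed by the substitution $(x_1,x_2,0,\ldots,0)$, so it belongs to $F_2(\K)$. Substituting $(a,b,0,\ldots,0)$ gives $a\cdot b=\Theta(a,b)$. So the law and $\Theta$ determine each other, and $\Theta$ satisfies the unit conditions. If $N\geq 3$, the equality $(x_1\cdot x_2)\cdot x_3=x_1\cdot(x_2\cdot x_3)$ shows that $\Theta$ is a group law. We conclude with lemma \ref{lemlaw}.
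\end{proof}

\textbf{Remarks.}
\begin{enumerate}
\item Injectivity fails for $N=1$. If $\bfP=\lie$, then $F_1(R)=Rx_1$, so the law $x_1+x_2$ and the Baker--Campbell--Hausdorff law give the same coproduct.
\item Surjectivity fails for $N=2$. Let $\bfP$ be the free operad on an antisymmetric bracket, divided by its components of arity at least $4$. The Jacobiator $Jac(a,b,c)=[a,[b,c]]+[b,[c,a]]+[c,[a,b]]$ is alternating and only depends on the components of degree $1$. So it vanishes on $F_2(R)$, and
$$\Theta(a,b)=a+b+\frac{1}{2}[a,b]+\frac{1}{12}\left([a,[a,b]]+[b,[b,a]]\right)$$
is an equivariant group structure on $F_2(R)$. However, in $F_3(\K)$, the multilinear part of $\Theta(\Theta(x_1,x_2),x_3)-\Theta(x_1,\Theta(x_2,x_3))$ is $-\frac{1}{6}Jac(x_1,x_2,x_3)$, which is not zero.
\end{enumerate}

\section{Finitely generated double subbialgebras}

A commutative bialgebra is the union of its finitely generated subbialgebras. With two coproducts, closing a subspace under each of them in turn has no obvious reason to stop. The operad shows that it does.

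\begin{cor}\label{corunion}
Any finite subset of a connected double bialgebra $H$ is contained in a double subbialgebra which is a polynomial algebra in finitely many variables.
\end{cor}

\begin{proof}
By corollary \ref{cordouble}, $H=S(L)$ with $L=L(1)$, for a compact operad $\bfP$. By the definition of $\gamma$, $\bfP$ acts on $L$ in a locally finite way. Our finite subset is contained in $S(W_0)$, for a finite-dimensional subcomodule $W_0$ of $L$. Then $X=\bfP^\vee(W_0)$ is a finite-dimensional subcomodule of $T(L)$, graded by the length. Let $W$ be the smallest subspace of $L$ such that $X\subseteq T(W)$. It is finite-dimensional and contains $W_0$.

The space $W$ is spanned by the functions $a\mapsto f(p(b_1,\ldots,a,\ldots,b_k))$, with $f\in W_0$, $p\in\bfP$ and $b_i\in\g$. So $W^\perp$ is an ideal of the $\bfP$-algebra $\g$, which means that $p^\vee(W)\subseteq T(W)$ for all $p\in\bfP$. Now $\Theta(a,b)$ is a sum of operations applied to $a$ and $b$, and $a\act c$ is a sum of operations applied to $c$. Hence:
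\begin{align*}
\Delta(W)&\subseteq S(W)\otimes S(W),&\delta(W)&\subseteq L\otimes S(W).
\end{align*}
It remains to prove that $\delta(W)\subseteq W\otimes H$. Let $\mathbb{F}$ be the field of fractions of $H$, and let $\phi$ be the $\mathbb{F}$-linear endomorphism of $L\otimes\mathbb{F}$ which extends $\delta$. On each finite-dimensional subcomodule, its determinant is an element of $H$ sent to $1$ by the counit of $\delta$, so is not zero. Hence $\phi$ is bijective, and the automorphism it induces on the tensor algebra maps $X\otimes\mathbb{F}$ onto itself. So $\phi$ preserves the smallest $\mathbb{F}$-subspace whose tensor algebra contains $X\otimes\mathbb{F}$, which is $W\otimes\mathbb{F}$. Finally, $\delta(W)\subseteq W\otimes S(W)$, and $S(W)$ is a double subbialgebra.
\end{proof}

\section{Pairs without a basis}

It is shown in \cite{F22} that a commutative connected bialgebra embeds in a double bialgebra. Such an embedding can be made compatible with a given coaction.

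\begin{cor}\label{corsubquotient}
Let $(A,B)$ be a pair of commutative bialgebras, with $A$ connected. There exist a compact operad $\bfP$ with a morphism from $\lie$, an injective bialgebra morphism $j:A\longrightarrow A^*_\bfP(\K)$, and a surjective bialgebra morphism $\pi:D^*_\bfP(\K)\longrightarrow B$, such that:
$$(Id\otimes\pi)\circ\delta\circ j=(j\otimes Id)\circ\rho.$$
\end{cor}

\begin{proof}
We use the following result \cite[section 1.3]{F22}. Let $\Lambda$ be a commutative bialgebra, with coproduct $v\mapsto v'\otimes v''$. Then $T(\Lambda)$ is a connected double bialgebra, for the quasishuffle product $\uplus$, the deconcatenation $\Delta$, and:
$$\delta(w)=\sum_{w=w_1\ldots w_k}|w'_1|\ldots|w'_k|\otimes w''_1\uplus\ldots\uplus w''_k.$$
Here the words $w_i$ are nonempty, the coproduct of $\Lambda$ is applied to each letter, and $|w|$ is the product in $\Lambda$ of the letters of $w$. By corollary \ref{cordouble}, $T(\Lambda)$ comes from an operad.

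We take $\Lambda=B\otimes A$, the bialgebra of the monoid $M(R)\times G(R)$ with the product:
$$(m,g)(m',g')=(mm',(g\act m')*g').$$
The restriction to the submonoid $M(R)$ is a surjective bialgebra morphism $p:\Lambda\longrightarrow B$. For $v\in A\subseteq\Lambda$, we have $v'\otimes p(v'')=\rho(v)$.

Let $\pi$ send the empty word to $1$, a letter $v$ to $p(v)$, and longer words to $0$. The formulas for $\uplus$ and $\delta$ show that $\pi$ is a surjective bialgebra morphism from $(T(\Lambda),\uplus,\delta)$ to $B$, and that:
\begin{align}\label{EQdiag}
(Id\otimes\pi)\circ\delta(v_1\ldots v_n)=v'_1\ldots v'_n\otimes p(v''_1)\ldots p(v''_n).
\end{align}
Let $\tilde{\Delta}$ be the reduced coproduct of $A$. We put $j(1)=1$ and $j(a)=\sum_{n\geq 1}\tilde{\Delta}^{(n-1)}(a)$ for $a\in A_+$. This is an injective coalgebra morphism. The maps $a\otimes b\mapsto j(ab)$ and $a\otimes b\mapsto j(a)\uplus j(b)$ are coalgebra morphisms with the same projection on $\Lambda$, so they are equal \cite[lemma 3]{F17}. By (\ref{EQdiag}), $(Id\otimes\pi)\circ\delta$ restricts on $A_+^{\otimes n}$ to the tensor power of the coaction $\rho$. As $\tilde{\Delta}$ is a comodule morphism, the announced equality follows.
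\end{proof}

\chapter{Summary}

Let $V$ be a space of dimension $N\geq 1$.
\begin{enumerate}
\item Up to isomorphism, the construction $(\bfP,\theta)\mapsto(A^*_\bfP(V),D^*_\bfP(V))$ has the following images.
\begin{center}
\begin{tabular}{|p{4.6cm}|p{7.2cm}|}
\hline
Operads with a morphism from $\binf$&Pairs obtained\\
\hline
compact&all pairs with a basis of $N$ characters and $A$ connected\\
\hline
$\bfP(0)=(0)$, finite-dimensional components&those of them which are of finite type\\
\hline
compact, with $N=1$&all connected double bialgebras\\
\hline
\end{tabular}
\end{center}
In each row, the morphisms which factor through $\lie$ are enough.
\item The operad is built from the comodule $L=A_+/A_+^2$. It is the closure of the operad generated by the Lie cobracket and by the comodule morphisms from $L$ to $L^{\otimes n}$ which are invariant under a Young subgroup with at most $N$ blocks.
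\item The pair determines $\bfP$ up to arity $N$. Given $\bfP$, the coproduct of $A$ determines $\theta$ if $N\geq 2$, and every compatible coproduct comes from some $\theta$ if $N\geq 3$.
\end{enumerate}

\end{document}
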